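# Decay of heavy Majorana neutrinos in the strong washout regime: analytic comparison of the full and integrated Boltzmann equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how the lepton asymmetry from the full, momentum dependent Boltzmann equation differs from that of the integrated equation when the decay parameter $K$ is large. With Maxwell-Boltzmann statistics the relative error of assuming kinetic equilibrium is asymptotically $3/(2K^2z_*^5)$, where $z_*\sim\ln K$ is the freeze-out value of $m_R/T$. We prove that it is below $10^{-3}$ for every $K\ge10$. With quantum statistics this error scales as $K^{-\sqrt3}$, while Bose enhancement and Pauli blocking themselves lower the asymmetry by a fraction scaling as $K^{1-\sqrt3}$, both up to logarithms. We give the leading coefficients in closed form. When helicity and the finite-density $CP$ asymmetry are included, the $K^{1-\sqrt3}$ term cancels at leading logarithmic order, through a relation between source and washout that holds for general rates.

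## 1. Introduction

In leptogenesis [1] the baryon asymmetry originates in $CP$ violating decays of heavy Majorana neutrinos, whose lepton number is partly reprocessed by sphalerons [2]. For a hierarchical spectrum it is often enough to follow the lightest of them, $R$, which decays to a lepton $L$ and a Higgs $H$, or to their antiparticles, with asymmetry $\epsilon$. The efficiency depends on the decay parameter $K$, the ratio of the total width to the Hubble rate at $T=m_R$. It is usually computed from integrated equations, which assume kinetic equilibrium and Maxwell-Boltzmann statistics [3].

Basbøll and Hannestad [4] dropped both assumptions and found numerically that the asymmetry changes by 15–30% in the strong washout regime. The mode equations have since been extended and implemented in several codes [5–8]. Hahn-Woernle, Plümacher and Wong [6] separated the two assumptions and found that kinetic equilibrium alone matters at the percent level. Bödeker and Wörmann [9] traced the large difference to the relation between lepton number and chemical potential, which multiplies the washout rate by $12/\pi^2$. At $K=8$ their expansion in the velocity of $R$ agrees with the kinetic equilibrium result to 0.3%. The remaining statistical factors were estimated in Refs. [9, 10] to be of order $e^{-m_R/T}$. Finite-density corrections to $\epsilon$ and helicity dependent rates were derived in Refs. [11, 12], where they matter little at strong washout if the spectators are in equilibrium. To our knowledge the size of these residual effects has not been derived as a function of $K$, nor bounded.

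In this paper we derive the leading term of each effect, and an explicit bound for the error of kinetic equilibrium with classical statistics. The statistical factors turn out to be of order $e^{-(\sqrt3-1)m_R/T}$, parametrically larger than estimated before. We build on the integral solution of Ref. [3] and on the quasi-static solution of the integrated equations (see for instance [13, 14]), which we apply mode by mode with control of the remainder.

## 2. The Boltzmann equation

Let $z=m_R/T$, $y=p_R/T$, $E=\sqrt{y^2+z^2}$ and $a=z/E$. A prime on a function denotes $\partial_z$ at fixed $y$. We write $F=1/(e^E+1)$ and $\tilde F=F(1-F)$, so that $F'=-a\tilde F$. For decays and inverse decays with massless $L$ and $H$, the distribution $f$ of $R$ obeys [4, 6]

$$
f'=-\gamma(f-F),\qquad \gamma=KzaQ,\qquad Q=\int_0^1\coth(k_-+sy)\,ds,\qquad k_-=\frac{E-y}{2}.\tag{1}
$$

Define $n=\frac12\int y^2f\,dy$ and $n_{L-\bar L}=2\epsilon T^3\ell/\pi^2$. To first order in $\epsilon$,

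$$
\ell'=-n'-W\ell,\qquad W=\lambda z^2\iint[f_H(k')+f]\,f_L(k)[1-f_L(k)],\qquad \lambda=wK .\tag{2}
$$

Here $f_L$ and $f_H$ are the Fermi and Bose functions, and $\iint$ denotes $\int dk\,dk'$ over $k,k'>0$, $4kk'>z^2$, with $E=k+k'$. The relation $\mu/T=3n_{L-\bar L}/T^3$ of Ref. [4] gives $w=3/\pi^2$, whereas the traditional integrated equation has $w=1/4$. We allow any fixed $w>0$. All phase space integrals below follow from

$$
\iint e^{-\alpha k-\beta k'}=\frac{z\,{\cal K}_1(z\sqrt{\alpha\beta})}{\sqrt{\alpha\beta}} .\tag{3}
$$

Let $\langle\cdot\rangle$ be the average with weight $y^2e^{-E}$, and let $n_0=z^2{\cal K}_2(z)/2$ and $W_0=\lambda z^3{\cal K}_1(z)$. We compare four systems.

- **full:** Eqs. (1) and (2).
- **kin:** the same with the ansatz $f=\varphi(z)F$, and with Eq. (1) integrated over momentum.
- **cl:** $f'=-Kza(f-e^{-E})$ and $W=W_0$.
- **int:** $n'=-Kz\langle a\rangle(n-n_0)$ and $W=W_0$.

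These are cases D4, D3, D2 and D1 of Ref. [6], except that we use the same $w$ in all four. At $z=0$ we take $\ell=0$ and a common fraction, between 0 and 1, of the equilibrium abundance. Then $0\le n\le1$ at all times. The efficiency is $\kappa=\ell(\infty)$.

**Freeze-out.** With $u(z)=\int_z^\infty W$, Eq. (2) gives

$$
\kappa=\int_0^\infty(-n')e^{-u}dz=n(0)e^{-u(0)}+\int_0^\infty nWe^{-u}dz\equiv\mathbb E[n(Z)] .\tag{4}
$$

Thus $\kappa$ is the mean abundance at a random time $Z$ with ${\rm Prob}(Z\le z)=e^{-u(z)}$. For $W=W_0$ we write $\mathbb E_0$ and $u_0=\lambda U$, where

$$
U(z)=(z^3+3z){\cal K}_0+3z^2{\cal K}_1+3\int_z^\infty{\cal K}_0 .\tag{5}
$$

Define $z_*$ by $\lambda U(z_*)=1$. Since $U\sim\sqrt{\pi/2}\,z^{5/2}e^{-z}$, we have $z_*=\ln K+\frac52\ln\ln K+O(1)$.

Below, $\simeq$ means equality up to a factor $1+O(1/z_*)$ as $K\to\infty$, or $1+O(1/z)$ for functions of $z$. The letters $c,C,m$ denote positive constants, independent of $K$, $y$ and $z$, which may change from line to line.

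For real $p$, and $b,j\ge0$ with $b+j>0$,

$$
\int_1^\infty z^pe^{-bz}u_0^{\,j}e^{-u_0}dz\simeq\Gamma(b+j)\,z_*^pe^{-bz_*}.\tag{6}
$$

To see this put $z=z_*+t$. The region $|t|>z_*/2$ is suppressed by a power of $K$. Elsewhere the ratios $u_0/e^{-t}$ and $z/z_*$ lie between positive constants and equal $1+O((1+|t|)/z_*)$. The remaining integral is $\int e^{-(b+j)t-e^{-t}}dt=\Gamma(b+j)$.

The same order of magnitude holds with $e^{-cu_0}$ in place of $e^{-u_0}$. In error terms, therefore, each factor $e^{-bz}$ counts as $K^{-b+o(1)}$. Whenever $W\ge cW_0$ for $z\ge2$, the region $Z<2$ contributes only $O(e^{-cK})$. Since $W_0\simeq u_0$ and $-n_0'=W_0/(2\lambda z)$,

$$
\kappa_0\equiv\mathbb E_0[n_0]=\frac1{2\lambda}\int_0^\infty\frac{W_0e^{-u_0}}{z}dz\simeq\frac1{2\lambda z_*},\tag{7}
$$

which is the familiar strong washout law [3].

**Kinetic equilibrium with classical statistics.** Put $f=e^{-E}(1+\psi)$ in the system cl and $n=n_0(1+\bar\psi)$ in the system int. With $x=Kz-1$, both $\psi$ and $\bar\psi$ solve

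$$
\psi'=\frac z{\cal E}\,(1-x\psi).\tag{8}
$$

For a mode ${\cal E}=E$, and for the integrated equation ${\cal E}=\bar E\equiv1/\langle1/E\rangle$. The quasi-static value $1/x$ is independent of momentum. Slow modes relax slowly, but the expansion also drives them out of equilibrium slowly, by the same time dilation factor.

We have $\bar E=z{\cal K}_2/{\cal K}_1=2+z{\cal K}_0/{\cal K}_1$. The ratios ${\cal K}_1/{\cal K}_0$ and ${\cal K}_2/{\cal K}_1$ decrease, so in both cases ${\cal E}$ increases and ${\cal E}/z$ decreases. We also need

$$
\langle E\rangle-\bar E=1+z\Big(\frac{{\cal K}_1}{{\cal K}_2}-\frac{{\cal K}_0}{{\cal K}_1}\Big)\simeq\frac3{2z},\qquad \langle E^2\rangle=z^2+12+3z\frac{{\cal K}_1}{{\cal K}_2}.\tag{9}
$$

The first quantity lies in $[0,1]$, by Jensen's inequality and ${\cal K}_1^2\le{\cal K}_0{\cal K}_2$.

Let $K\ge8$. Then $-1\le\psi\le1/2$. Indeed $1+\psi\le e^z<3/2$ for $z\le3/K$, and at later times $\psi'<0$ whenever $\psi=1/2$.

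The difference $\chi=\psi-1/x$ obeys $\chi'=-(zx/{\cal E})\chi+K/x^2$. For $z\ge3/2$ define

$$
G(z)=\frac K{zx^3},\qquad \tau=\int_{z/2}^zs\,x(s)\,ds=\frac{7Kz^3}{24}-\frac{3z^2}8,\qquad x_0=x(z/2)\ge5 .
$$

Integrating from $z/2$ gives

$$
\chi(z)=\chi(z/2)D(z/2)+\int_{z/2}^zD(s)G(s)\,s\,x(s)\,ds,\qquad D(s)=\exp\Big(-\int_s^z\frac{r\,x(r)}{{\cal E}(r)}dr\Big).
$$

In the variable $t=\int_s^zr\,x(r)\,dr\in[0,\tau]$ we have $D\le e^{-t/{\cal E}(z)}$. Moreover $G$ is convex in $t$, because $-G'(s)/(sx)$ decreases with $s$. Replacing $G$ by its chord bounds the integral from above.

For a lower bound, write the integral as $\int{\cal E}G\,dD$. Since ${\cal E}G$ decreases, it is at least ${\cal E}(z)G(z)(1-e^{-\tau/{\cal E}})$, and $e^{-\tau/{\cal E}}\le{\cal E}/\tau$. Hence, with ${\cal E}={\cal E}(z)$,

$$
-\frac{{\cal E}^2G(z)}\tau-\Big(1+\frac1{x_0}\Big)e^{-\tau/{\cal E}}\le\chi-{\cal E}G(z)\le\frac{{\cal E}^2[G(z/2)-G(z)]}\tau+\Big(\frac12-\frac1{x_0}\Big)e^{-\tau/{\cal E}} .\tag{10}
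$$

In particular $\bar\psi=O(1/K)$, so $\kappa_{\rm int}=\kappa_0[1+O(1/K)]$.

We now average Eq. (10) over modes and subtract the integrated case. Jensen's inequality gives $\bar E^2\le\langle E^2\rangle$ and $e^{-\tau/\bar E}\le\langle e^{-\tau/E}\rangle$, so

$$
\Big|\frac{n_{\rm cl}-n_{\rm int}}{n_0}-(\langle E\rangle-\bar E)G(z)\Big|\le\frac{\langle E^2\rangle G(z/2)}\tau+\frac32\langle e^{-\tau/E}\rangle .\tag{11}
$$

The right-hand side is $O(K^{-3})$ uniformly in $z\ge3/2$. The two systems have the same distribution of $Z$, and Eqs. (4), (6) and (9) yield

$$
\boxed{\ \frac{\kappa_{\rm cl}}{\kappa_{\rm int}}-1\simeq\frac3{2K^2z_*^5}\ }\tag{12}
$$

**A bound at finite $K$.** Since $y^2dy\le E^2dE$, we have $n_0\langle e^{-\tau/E}\rangle\le\tau^{3/2}{\cal K}_3(2\sqrt\tau)$. Thus $|n_{\rm cl}-n_{\rm int}|\le n_0B$, where $B=3/2$ for $z<3/2$ and otherwise

$$
B=G(z)+\frac{(z^2+3z+12)\,G(z/2)}\tau+\frac{3\tau^{3/2}{\cal K}_3(2\sqrt\tau)}{2n_0}.\tag{13}
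$$

Equation (10) also gives $n_{\rm int}\ge n_0(1-B)$.

Each term of $B$ decreases with $K$, so for $K\ge10$ we may use its value at $K=10$. This function decreases with $z$. That is evident for the first two terms. The numerator of the third has logarithmic derivative $-\tau'\tau^{-1/2}({\cal K}_2/{\cal K}_3)(2\sqrt\tau)\le-6\cdot\frac35$, whereas $-n_0'/n_0\le1$. Finally $B(3/2)<3/2$.

The ratio $\mathbb E_0[n_0B]/\kappa_0$ is therefore the mean of a decreasing function. Raising $\lambda$ above 3 multiplies the underlying measure by $(\lambda/3)e^{-(\lambda-3)U(z)}$ for $z>0$, and the atom at $z=0$ by $e^{-(\lambda-3)U(0)}$. This factor is non-decreasing in $z$, so it cannot raise the mean. It suffices to take $\lambda=3$.

Standard values of the Bessel functions and their integrals [15] give the following, with the last two columns rounded up.

| $z_j$ | $U(z_j)$ | $p_j\ge{\rm Prob}(Z<z_j)$ | $b_j\ge n_0B(z_j)$ |
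|---|---|---|---|
| 0 | 4.712 | 0 | 1.5 |
| 1.5 | 4.084 | $4.8\times10^{-6}$ | 0.169 |
| 2 | 3.564 | $2.3\times10^{-5}$ | 0.0160 |
| 2.5 | 2.990 | $1.3\times10^{-4}$ | $1.70\times10^{-3}$ |
| 3 | 2.427 | $6.9\times10^{-4}$ | $3.2\times10^{-4}$ |
| 4 | 1.477 | 0.012 | $2.9\times10^{-5}$ |
| 5 | 0.830 | 0.083 | $4.0\times10^{-6}$ |
| 6 | 0.4397 | 0.27 | $7.0\times10^{-7}$ |

Because $n_0B$ decreases, $\mathbb E_0[n_0B]\le\sum_jb_j(p_{j+1}-p_j)<2.0\times10^{-5}$, where the last $p_{j+1}$ is 1.

For the denominator, $n_0$ is a convex function of $U$, since $dn_0/dU=1/(2z)$. Also $\mathbb E_0[U]=(1-e^{-9\pi/2})/3$. The tangent at $z=6$, where $n_0>0.0304$ and $U<0.44$, gives

$$
\kappa_0>0.0304+(0.3333-0.44)/12>0.0215 .
$$

So $\mathbb E_0[n_0B]/\kappa_0<9.4\times10^{-4}$ and $\kappa_{\rm int}>(1-9.4\times10^{-4})\kappa_0$. We conclude that

$$
\boxed{\ \Big|\frac{\kappa_{\rm cl}}{\kappa_{\rm int}}-1\Big|<10^{-3}\quad\text{for all }K\ge10,\ wK\ge3\ }\tag{14}
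$$

For $w=3/\pi^2$ the second condition follows from the first.

**Quantum statistics.** The next estimate uses only that, for $z\ge1$,

$$
Q\ge c,\qquad Q,\ Q'=O(E^m).\tag{15}
$$

For decays this follows from $Q\ge1$ and $k_-\ge1/(4E)$.

Suppose that $X'=-\gamma X+r$ on $[z_1,z]$ with $z_1\ge1$. Suppose also that $|r|\le R_0\gamma e^{-E}$ there, and that $|X|\le R_1e^{-E}$ at $z_1$. The function $Xe^E$ relaxes at the rate $\gamma-a$. For large $K$ this exceeds $\gamma/2$, which in turn exceeds $cK/E(z)$. Hence

$$
|X(z)|\,e^E\le2R_0+R_1e^{-cK(z-z_1)/E}.\tag{16}
$$

At $z=1$ we have $f\le e^{-y}\le e^{1-E}$. Apply Eq. (16) to $X=f-F-\tilde F/(KzQ)$, for which $r=-[\tilde F/(KzQ)]'$ and $R_0=O(E^m/K^2)$. Since $e^{-cK/E}\le CE^2/K^2$, we find for $z\ge2$

$$
f=F+\frac{\tilde F}{KzQ}+O\Big(\frac{E^me^{-E}}{K^2}\Big).\tag{17}
$$

This holds uniformly in momentum, including the modes that have not yet equilibrated.

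For decays put $q=Q-1\ge0$. Then $yq$ is the integral of $\coth k-1=2\sum_{j\ge1}e^{-2jk}$ over the allowed range of $k$. Define

$$
\theta=\sqrt3-1,\qquad A=2\cdot3^{-3/4}.
$$

Equation (3) and its derivative under $-\partial_\alpha-\partial_\beta$ give

$$
\frac{\langle aq\rangle}{\langle a\rangle}=\sum_{j\ge1}\frac{2{\cal K}_1(\sqrt{2j+1}\,z)}{\sqrt{2j+1}\,{\cal K}_1(z)}\simeq Ae^{-\theta z},\qquad \langle q\rangle\simeq\frac{4{\cal K}_2(\sqrt3z)}{3{\cal K}_2(z)}\simeq\frac{2A}{\sqrt3}e^{-\theta z}.\tag{18}
$$

The Cauchy-Schwarz inequality gives $yq^2\le\int(\coth k-1)^2dk$, and so

$$
\iint q^2e^{-E},\quad n_0\langle q^2\rangle\ =\ O(z^me^{-\sqrt5z}).\tag{19}
$$

For $R$ at rest $q\sim2e^{-z}$. The thermal average is larger because it is dominated by neutrinos of velocity $1/2$, whose softer decay product has energy $m_R/(2\sqrt3)$.

Detailed balance gives $(f_H+F)f_L(1-f_L)=\tilde F(1-f_L+f_H)$. At $f=F$ the washout rate is therefore $\lambda z\int y^2aQ\tilde F\,dy$, which is at least $W_0/4$. The part proportional to $f-F$ carries the extra factor $f_L\le e^{-k}$, and by Eqs. (3) and (17) it is $O(W_0/K)$. For $z\ge2$ we thus have $cW_0\le W_{\rm full}\le CW_0$ and

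$$
\frac{W_{\rm full}}{W_0}=1+Ae^{-\theta z}[1+O(1/z)]+O(1/K),\qquad \frac{\Delta u}{u_0}=\frac A{\sqrt3}e^{-\theta z}[1+O(1/z)]+O(1/K),\tag{20}
$$

where $\Delta u=u_{\rm full}-u_0$.

By Eq. (17), $n_{\rm full}=n_0[1+O(e^{-z})+O(z^m/K)]$. Replacing it by $n_0$ in Eq. (4) costs a relative error $K^{-1+o(1)}$. Next,

$$
e^{-u_{\rm full}}-e^{-u_0}=-e^{-u_0}\Delta u+O(\Delta u^2e^{-cu_0}),
$$

and the quadratic term has relative size $K^{-2\theta+o(1)}$. Both errors are smaller than $K^{-\theta}$ by a power of $K$. Equation (6), with $b=\theta$ and $j=2$, now gives

$$
\kappa_{\rm full}-\kappa_{\rm int}\simeq-\int_2^\infty\frac{W_0}{2\lambda z}e^{-u_0}\Delta u\,dz\simeq-\kappa_0\frac A{\sqrt3}\,\Gamma(1+\sqrt3)\,e^{-\theta z_*}.
$$

In other words

$$
\boxed{\ \frac{\kappa_{\rm full}}{\kappa_{\rm int}}-1\simeq-\delta_*,\qquad \delta_*\equiv2\cdot3^{-3/4}\,\Gamma(\sqrt3)\,e^{-(\sqrt3-1)z_*}\ }\tag{21}
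$$

The numerical coefficient is $0.803$, and $\delta_*=K^{1-\sqrt3+o(1)}$.

**Kinetic equilibrium with quantum statistics.** Let $\langle\cdot\rangle_F$ be the average with weight $y^2F$, and let $\nu=\langle a(1-F)\rangle_F$. In the system kin,

$$
\varphi'=-(Kz\langle aQ\rangle_F-\nu)(\varphi-1)+\nu .
$$

The relaxation rate is at least $cK$ for $z\ge1$, and $\varphi(1)=O(1)$. After subtracting $1+\nu/(Kz\langle aQ\rangle_F)$ from $\varphi$, the inhomogeneous term is $O(z^m/K)$. For $z\ge2$ it follows that

$$
\varphi=1+\frac\nu{Kz\langle aQ\rangle_F}+O(z^m/K^2).\tag{22}
$$

Comparison with Eq. (17) shows that, for any rate satisfying Eq. (15),

$$
\frac{n_{\rm full}-n_{\rm kin}}{n_0}=\frac\Omega{Kz}+O\Big(\frac{z^me^{-z}}K+\frac{z^m}{K^2}\Big),\qquad \Omega=\Big\langle\frac1Q\Big\rangle-\frac{\langle a\rangle}{\langle aQ\rangle}.\tag{23}
$$

Note that $\Omega$ vanishes if $Q$ depends on temperature only. For decays, Eqs. (18) and (19) give

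$$
\Omega\simeq\frac{\langle aq\rangle}{\langle a\rangle}-\langle q\rangle\simeq-\Big(\frac2{\sqrt3}-1\Big)Ae^{-\theta z}.
$$

The two washout rates also differ. By Eqs. (17) and (22),

$$
|f-\varphi F|\le Ce^{-E}\big[(q+e^{-\theta z})/K+E^m/K^2\big].
$$

We insert this in Eq. (2) and use $f_L\le e^{-k}$. The term with $q$ is controlled by

$$
\iint qe^{-E-k}\le\Big(\iint q^2e^{-E}\iint e^{-E-2k}\Big)^{1/2}=O\big(z^me^{-(\sqrt5+\sqrt3)z/2}\big),
$$

and the others directly by Eq. (3). Both $(\sqrt5+\sqrt3)/2$ and $\theta+\sqrt2$ exceed $1.9$, so

$$
|W_{\rm full}-W_{\rm kin}|\le CW_0\,(e^{-0.9z}/K+K^{-2}).
$$

As $|n_{\rm kin}'|\le Cz^mn_0$, this changes $\kappa$ by a fraction at most $K^{-1.9+o(1)}$.

The leading difference is therefore $\mathbb E_0[n_0\Omega/(KZ)]$, which has relative size $K^{-\sqrt3+o(1)}$. Equation (6), with $b=\sqrt3$ and $j=1$, gives

$$
\boxed{\ \frac{\kappa_{\rm full}}{\kappa_{\rm kin}}-1\simeq-(2-\sqrt3)\,\frac{\delta_*}{Kz_*}\ }\tag{24}
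$$

**Helicity and the finite-density $CP$ asymmetry.** Equation (2) uses the vacuum value of $\epsilon$. In the closed time path treatment the loop is modified by the medium as well [11]. The source is then proportional to the product of the lepton number conserving and violating rates, and $R$ acquires a helicity asymmetry $h$ [12].

Write these two rates as $\gamma(1\pm P)$, with $|P|\le1$. The momentum dependent counterpart of Eqs. (14) and (15) of Ref. [12], which we take as the definition of the system **hel**, consists of our equation for $f$ together with

$$
h'=-\gamma(h-2wP\tilde F\ell),\qquad \ell'=S-\frac12\int y^2\gamma\,(2w\tilde F\ell-Ph)\,dy,\tag{25}
$$

$$
S=\frac12\int y^2\gamma\,Q(1-P^2)(f-F)\,dy .
$$

Define

$$
W_{\rm eff}=\lambda z\int y^2aQ(1-P^2)\tilde F\,dy ,\qquad u(z)=\int_z^\infty W_{\rm eff}.
$$

We allow any $K$-independent $Q$ and $P$ which, for $z\ge1$, satisfy Eq. (15), $P'=O(E^m)$ and $cW_0\le W_{\rm eff}\le CW_0$. The data at $z=1$ are arbitrary, provided that $fe^E$, $he^E$ and $\ell$ are bounded independently of $K$ and $y$.

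Inserting Eq. (17) in the source gives, for $z\ge2$,

$$
S=\frac{W_{\rm eff}}{2\lambda z}+O(z^mn_0/K).\tag{26}
$$

The ratio of source to washout thus contains neither $Q$ nor $P$ at this order.

It remains to control $h$. Set $M=\frac12\int y^2Ph\,dy$ and $M_1=\frac12\int y^2P'h\,dy$. Equation (25) implies exactly

$$
(\ell+M)'=-W_{\rm eff}(\ell+M)+S+M_1+W_{\rm eff}M .\tag{27}
$$

Since $|P|\le1$, it also implies that the derivative of $|\ell|+\frac12\int y^2|h|\,dy$ is at most $|S|$. The integral $\int_1^\infty|S|\,dz$ is bounded uniformly in $K$, by Eq. (16) on $[1,2]$ and Eq. (26) beyond. Hence $|\ell|\le C$, and Eq. (16) gives $|h|\le Ce^{-E}$. For $z\ge2$ the quantities $S$, $M$ and $M_1$ are then all $O(z^mn_0)$.

Fix a small $\zeta>0$ and let $z_1=(1-\zeta)z_*$. Then $n_0(z_1)=K^{-1+\zeta+o(1)}$ and $u(z_1)-u(z_1+1)=K^{\zeta+o(1)}$. Integrating Eq. (27) from $z_1$ gives $|\ell|\le K^{-1+2\zeta}$ for $z\ge z_1+1$ and large $K$.

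A second use of Eq. (16), starting at $z_1+1$, gives $|h|\le CK^{-1+2\zeta}Ee^{-E}$ for $z\ge z_1+2$. There $M$ and $M_1$ are $O(K^{-1+2\zeta}z^mn_0)$.

Finally we integrate Eq. (27) from $z_1+2$ to infinity. The initial value is damped faster than any power of $K$. By Eq. (6), the terms with $M$ and $M_1$ have relative size $O(K^{-1+3\zeta})$. With Eq. (26) we obtain, for every $\zeta>0$,

$$
\boxed{\ \kappa_{\rm hel}=\frac1{2\lambda}\int_1^\infty\frac{e^{-u(z)}}{z^2}\,dz\ \big[1+O(K^{-1+3\zeta})\big]\ }\tag{28}
$$

Here we have integrated by parts and dropped an exponentially small boundary term. The rates enter only through the time of freeze-out.

For decays, weighting the statistical factor with the cosine of the rest frame decay angle gives

$$
QP=\int_0^1\frac{(1-2s)\,ds}{\sinh(k_-+sy)},
$$

up to a sign convention for $h$. Thus $|P|<1$ and $P'=O(E^m)$.

When $k_-\ge1$ we have $|QP|\le Ce^{-k_-}/y$. The region $k_-<1$ has $E>z^2/4$ and is negligible. Therefore

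$$
\int y^2aQP^2e^{-E}dy\le Cz\int_{-\infty}^\infty e^{-2E+y}\frac{dy}E=2Cz\,{\cal K}_0(\sqrt3z).
$$

This is smaller by $1/z$ than the contribution of $q$ in Eq. (18). So $W_{\rm eff}$ meets our assumptions and obeys Eq. (20) without the $O(1/K)$ terms.

By Eq. (7), $\kappa_{\rm int}$ is given by Eq. (28) with $u=u_0$. Expanding in $\Delta u$ and using Eq. (6) with $b=\theta$, $j=1$, we find

$$
\boxed{\ \frac{\kappa_{\rm hel}}{\kappa_{\rm int}}-1\simeq-\frac{\delta_*}{\sqrt3\,z_*}\ }\tag{29}
$$

## 3. Discussion

We have obtained the leading strong washout behaviour of each difference between the full and the integrated Boltzmann equations.

Basbøll and Hannestad compared the full equation at $w=3/\pi^2$ with the integrated one at $w=1/4$. By Eqs. (7) and (21) this ratio $\eta_{\rm full}/\eta_{\rm int}$ tends to $\pi^2/12$, in agreement with the explanation of Bödeker and Wörmann [9]. The change in the thermal decay width, to which Ref. [4] attributed the limiting difference, contributes only the vanishing fraction $\delta_*$.

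This fraction is nevertheless the largest remaining effect in that model as $K\to\infty$. Corrections from the velocity expansion of Ref. [9] change $n$, and hence $\kappa$, only at relative order $1/K$. The term $\delta_*$ is absent at every order of that expansion and falls more slowly. Its value at $K=10$, where $z_*\approx6.4$, is about 0.7%. It is not a physical correction of that size, however. Equation (29) shows that the medium correction to the $CP$ asymmetry removes all but a fraction $1/(\sqrt3z_*)$ of it. Keeping quantum statistics in the rates but not in $\epsilon$ is thus asymptotically less accurate than omitting it from both, as long as the correct $w$ is used.

The assumption of kinetic equilibrium is far more accurate than the inefficiency of $1\leftrightarrow2$ processes would suggest. With classical statistics the first order departure from equilibrium has exactly the thermal shape, which gives Eqs. (12) and (14). With quantum statistics the shape is distorted mainly through the momentum dependence of $Q$, which gives Eq. (24).

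Only Eq. (14) is a numerical bound at finite $K$, and it concerns classical statistics. The relative $1/z_*$ corrections in Eqs. (12), (21), (24) and (29) need not be small at $K\sim10$. We have treated one flavour and constant $w$, which excludes partially equilibrated spectators [12], and we have neglected non-resonant $\Delta L=2$ scattering. The explicit coefficients refer to massless decay products. Thermal masses and radiative corrections add powers of $T/m_R$ to the rates. Equations (23) and (28) cover such rates under the stated conditions, but Eq. (28) also requires the product form of the source, which we do not claim at next-to-leading order in the Standard Model couplings [16].
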